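\documentclass{article}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\di}{\diamond}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\pair}[2]{\langle #1\mid #2\rangle}
\DeclareMathOperator{\wid}{width}
\DeclareMathOperator{\spn}{span}

\title{Carath\'eodory Numbers for Sums of Even Powers and Positive Cubature}
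\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tchakaloff's theorem and the representer theorems for neural networks replace a measure by at most as many atoms as there are linear measurements. For the moments of even degree $2d\geq4$ in $n$ homogeneous variables, the number of atoms needed in the worst case is the Carath\'eodory number $C_{n,2d}$. While its leading term is known, the available bounds differ by a quantity of order $n^{d+1}$. We close this gap up to an additive constant by proving that
\[
C_{n,2d}=\binom{n+2d-1}{2d}-n^2+O_d(1).
\]
We phrase the problem in an adjoint pair of reproducing kernel Banach spaces. The vanishing of the gradient of a nonnegative adjoint function at its zeros shows that about $n^2$ measurements are always redundant. We then construct nonnegative forms whose finitely many real zeros satisfy only a bounded number of further relations. As consequences, we obtain lower bounds for positive cubature on every compact domain, and we determine up to an additive constant the dimension needed to embed the $n$-dimensional subspaces of $L_{2d}$ isometrically into $\ell_{2d}^r$.
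\end{abstract}

{\footnotesize 2020 Mathematics Subject Classification (MSC): 44A60, 65D32, 14P05, 52A20, 46E22}

\section{Introduction}
Many problems in numerical integration, convex geometry, and machine learning see a measure only through finitely many integrals. The measure can then be replaced by a finite sum of atoms. Although this has been known since the work of Tchakaloff \cite{tchakaloff} and Richter \cite{richter}, the number of atoms that is really needed is poorly understood, even for polynomial integrands.

A basic instance concerns forms of degree $2d$ in $n$ real variables, which make up a space of dimension
\begin{equation}
N=\binom{n+2d-1}{2d}.
\end{equation}
A positive measure $\mu$ on the unit sphere defines such a form, and we seek a decomposition
\begin{equation}
f(x)=\int\langle x,w\rangle^{2d}\,d\mu(w)=\sum_{i=1}^r\langle x,w_i\rangle^{2d},\qquad w_i\in\R^n.
\label{eq:intro}
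\end{equation}
The least $r$ that suffices for every $\mu$ is the \emph{Carath\'eodory number} $C_{n,2d}$. It is the worst-case number of atoms in the homogeneous truncated moment problem \cite{dds1,dds2}, and the largest width of a sum of even powers in the sense of Reznick \cite{reznick}. It also governs isometric embeddings into $\ell_{2d}^r$ \cite{lv,djp}. Diagonalization gives $C_{n,2}=n$, and Gaussian quadrature gives $C_{2,2d}=d+1$. Determining $C_{n,2d}$ in general is a long-standing problem.

Most precise results concern curves or few variables, see \cite{reznick,rs,dds1}. For fixed degree and many variables, Carath\'eodory's theorem gives $C_{n,2d}\leq N$, and the general improvements known to us \cite{dds1,dds2} save at most a term linear in $n$. The best lower bound known to us is due to di Dio and Kummer \cite{ddk}. They computed the Hilbert function of a product grid, which is the zero set of a sum of squares, and obtained
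\begin{equation}
C_{n,2d}\geq N-(n-1)\binom{n+d-1}{d}+\binom{n-1}{2}.
\label{eq:ddk}
\end{equation}
Hence $C_{n,2d}/N\to1$, but the two bounds differ by order $n^{d+1}$.

The problem can be phrased in terms of the adjoint pairs of reproducing kernel Banach spaces (RKBSs) of Dummer, Heeringa, and Iglesias \cite{dhi}, which extend the scalar pairs of Spek et al.\ \cite{spek}. In such a pair, a function represented by a measure on a weight space is tested against adjoint functions of the weights. Measures and adjoint functions may take values in a dual pair of vector spaces, coupled by so-called twin operators. The representer theorem in \cite{dhi}, which builds on Bredies and Carioni \cite{bc}, uses one atom for each scalar measurement.

In this work, we apply first-order conditions to \eqref{eq:intro}. In the above language, if a nonnegative adjoint function $g$ annihilates $\mu$, then the vector-valued function $\nabla g$ annihilates the vector-valued measure $w\,d\mu(w)$ under every twin operator. This gives up to $n^2$ relations among the measurements instead of one. We show that essentially this saving is always available, and that in the worst case only a bounded number of further atoms can be saved.

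Several ingredients have earlier origins. Finite zero sets of nonnegative forms are the usual source of lower bounds \cite{reznick,rs,ddk}. For completely positive matrices, the analogous problem for quadratic forms on the orthant, they were used by Bomze et al.\ \cite{bsu} and by Lavi \cite{lavi}, who obtained a linear gap there. In the same setting, Shaked-Monderer et al.\ \cite{shaked} used first-order conditions to improve Carath\'eodory's bound. Bounding Carath\'eodory numbers along chains of faces is standard, see Ito and Louren\c{c}o \cite{il}. We also use the study of symmetric polynomials through power sums, as in Timofte \cite{timofte}, and the monodromy method of Harris \cite{harris}.

\subsection{Contributions}
For every $d\geq2$, we obtain the following results:
\begin{itemize}
\item We prove $C_{n,2d}\leq N-n^2+1$ for all $n\geq48$ (Theorem \ref{thm:upper}).
\item We prove $C_{n,2d}\geq N-n^2-c_d$, with $c_d$ independent of $n$ (Theorem \ref{thm:lower}). This reduces the gap from order $n^{d+1}$ to a constant. We do not determine the constant term.
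\item We derive consequences for positive cubature, for isometric embeddings, and for minimum-norm networks with power activation.
\end{itemize}

\subsection{Paper outline}
Section \ref{sec:pair} introduces the adjoint pair and the relations that come from gradients. Section \ref{sec:upper} proves the upper bound. Section \ref{sec:lower} constructs the nonnegative forms that give the lower bound, and Section \ref{sec:applications} contains the applications. Appendix \ref{sec:notation} lists the notation, and Appendix \ref{sec:additional} proves a result on critical points that is used in Section \ref{sec:lower}.

\section{The adjoint pair of the power kernel}\label{sec:pair}
We first place \eqref{eq:intro} in an integral RKBS pair. We then express the number of atoms through the adjoint functions that vanish on the available weights. Throughout, $d\geq2$ and $\N$ contains $0$.

\begin{definition}[Integral RKBS pair of the power kernel]
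Let $\phi(x,w)=\langle x,w\rangle^{2d}$. For finite signed measures $\mu,\rho$ on the unit sphere of $\R^n$, put
\begin{equation}
f=\int\phi(\cdot,w)\,d\mu(w),\qquad g=\int\phi(x,\cdot)\,d\rho(x),\qquad \pair{g}{f}=\int g\,d\mu=\int f\,d\rho.
\end{equation}
The functions $f$ form the space $\B$, normed by the least total variation of a representing measure. The functions $g$ form the adjoint space $\B^\di$.
\end{definition}

Powers of linear forms span all forms of their degree. Hence both spaces consist of all forms of degree $2d$, the pairing is nondegenerate, and
\begin{equation}
\pair{g}{\phi(\cdot,w)}=g(w),\qquad w\in\R^n.
\label{eq:reproducing}
\end{equation}

\begin{definition}[Width]
For a closed set $Z\subseteq\R^n$ that is invariant under scalar multiplication, let $\C(Z)$ be the set of finite sums of functions $\phi(\cdot,w)$ with $w\in Z$. Let $I(Z)\subseteq\B^\di$ be the space of adjoint functions vanishing on $Z$. For $f\in\C(\R^n)$, the least number of terms in such a sum is $\wid(f)$.
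\end{definition}

\begin{theorem}[Representer theorem on a set of weights]\label{thm:representer}
For $Z$ as above, the following statements hold.
\begin{enumerate}
\item $\C(Z)$ is a closed pointed convex cone of dimension $N-\dim I(Z)$. Its elements have width at most $N-\dim I(Z)$.
\item If $g\in\B^\di$ is nonnegative on $Z$, $f\in\C(Z)$, and $\pair{g}{f}=0$, then every decomposition of $f$ over $Z$ uses only zeros of $g$.
\item If $Z$ is the zero set of a nonnegative $g\in\B^\di$ and is a finite union of lines, then some $f\in\C(Z)$ has width exactly $N-\dim I(Z)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The functions $\phi(\cdot,w)$ with $w\in Z$ and $|w|=1$ form a compact set on which pairing with $|w|^{2d}$ gives $1$. Hence $\C(Z)$ is closed and pointed. Its annihilator is $I(Z)$ by \eqref{eq:reproducing}, so Carath\'eodory's theorem gives (1). Statement (2) follows from $\pair{g}{f}=\sum_i g(w_i)$. For (3), statement (2) shows that the elements of $\C(Z)$ of smaller width lie in finitely many proper subspaces of $\spn\C(Z)$. These cannot cover $\C(Z)$.
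\end{proof}

Since $\C(\R^n)$ is closed, it contains every integral in \eqref{eq:intro}, and $C_{n,2d}$ is its largest width. To produce elements of $I(Z)$, define
\begin{equation}
(D_Ag)(w)=\langle\nabla g(w),Aw\rangle,\qquad A\in\R^{n\times n},\quad g\in\B^\di.
\end{equation}

\begin{lemma}[Vector-valued complementarity]\label{lem:complementarity}
Let $g\in\B^\di$ be nonnegative on $Z$, and suppose $e^{tA}Z\subseteq Z$ for all $t\in\R$. Then $D_Ag$ vanishes on $Z\cap\{g=0\}$.
\end{lemma}
\begin{proof}
For $w$ in this set, $t\mapsto g(e^{tA}w)$ has a minimum at $t=0$.
\end{proof}

\begin{remark}
The number $\pair{D_Ag}{f}$ pairs the $\R^n$-valued function $\nabla g$ with the $\R^n$-valued measure $w\,d\mu(w)$ through the bilinear form $(u^\di,u)\mapsto\langle u^\di,Au\rangle$. These bilinear forms are the twin operators of \cite{dhi} on $\R^n$. Their space has dimension $n^2$, which matches this term in our bounds.
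\end{remark}

\section{Upper bound}\label{sec:upper}
Lemma \ref{lem:complementarity} gives fewer than $n^2$ independent relations when $g$ has continuous symmetries. We therefore apply it along a chain of faces, where every lost symmetry yields a relation. We then show that a symmetry which survives the whole chain forces an even better bound.

\subsection{Chains of adjoint functions}
Fix $f\in\C(\R^n)$. Start with $f_0=f$, $Z_0=\R^n$, $I_0=\{0\}$, and $\g_0=\R^{n\times n}$. As long as $Z_j\neq\{0\}$, we have $f_j\in\C(Z_j)$ and take one of the following steps.
\begin{itemize}
\item If $f_j$ lies on the relative boundary of $\C(Z_j)$, put $f_{j+1}=f_j$.
\item Otherwise, choose $v\in Z_j\setminus\{0\}$ and put $f_{j+1}=f_j-t\phi(\cdot,v)$, with $t>0$ maximal such that $f_{j+1}\in\C(Z_j)$. We call this a \emph{subtraction step}.
\end{itemize}
In both cases $f_{j+1}$ lies on the relative boundary. Hence some $g_{j+1}\in\B^\di\setminus I_j$ is nonnegative on $Z_j$ and satisfies $\pair{g_{j+1}}{f_{j+1}}=0$. In a subtraction step we have $\pair{g_{j+1}}{f_j}>0$, and therefore $g_{j+1}(v)>0$. Define
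\begin{equation}
\begin{aligned}
Z_{j+1}&=Z_j\cap\{g_{j+1}=0\},& I_{j+1}&=I(Z_{j+1}),\\
U_{j+1}&=I_j+\R g_{j+1},& \g_{j+1}&=\{A\in\g_j\mid D_AU_{j+1}\subseteq U_{j+1}\}.
\end{aligned}
\end{equation}
Then $f_{j+1}\in\C(Z_{j+1})$ by Theorem \ref{thm:representer}. The spaces $I_j$ increase strictly, so the chain ends at some $Z_L=\{0\}$.

We specify $v$ in one situation. Suppose that $Z_j$ spans $\R^n$ and that $\g_j$ contains a nonzero nilpotent $A$. Choose $z\in Z_j$ with $Az\neq0$, and take
\begin{equation}
v=A^rz,\qquad\text{with $r\geq1$ maximal such that }A^rz\neq0.
\label{eq:rule}
\end{equation}
To see that this is allowed, note that $Z_j$ is the common zero set of $U_j$ for $j\geq1$, and that $e^{tD_A}g=g\circ e^{tA}$. Thus, for every $A\in\g_j$, the maps $e^{tA}$ preserve $Z_j$ and $D_A$ preserves $I_j$. In particular, $v=\lim_{t\to\infty}r!\,t^{-r}e^{tA}z$ belongs to $Z_j$.

\begin{lemma}[Lost symmetries give relations]\label{lem:chain}
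We have $\wid(f)\leq L\leq N-n^2+\dim\g_L$. Moreover, a subtraction step that uses \eqref{eq:rule} satisfies $\dim\g_{j+1}<\dim\g_j$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:complementarity}, $A\mapsto D_Ag_{j+1}$ defines a linear map from $\g_j$ to $I_{j+1}/U_{j+1}$. Since $D_AI_j\subseteq I_j$, its kernel is $\g_{j+1}$. Hence
\begin{equation}
\dim I_{j+1}-\dim I_j\geq1+\dim\g_j-\dim\g_{j+1}.
\end{equation}
Summing gives $N\geq L+n^2-\dim\g_L$. Each step removes at most one term and $f_L=0$, so $\wid(f)\leq L$.

Now let $A,z,v$ be as in \eqref{eq:rule}. Since $g_{j+1}(v)>0$, the function $t\mapsto g_{j+1}(e^{tA}z)$ is a polynomial of degree $2dr>0$. If $A\in\g_{j+1}$, then $D_Ag_{j+1}=cg_{j+1}$ on $Z_j$ for some $c\in\R$, and this function equals $e^{ct}g_{j+1}(z)$. This is impossible, so $A\notin\g_{j+1}$.
\end{proof}

\subsection{Surviving symmetries}
The space $\g_L$ always contains the scalar matrices. It remains to treat the case in which it contains more.

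\begin{theorem}[Upper bound]\label{thm:upper}
For $d\geq2$ and $n\geq48$, we have $C_{n,2d}\leq N-n^2+1$.
\end{theorem}
\begin{proof}
If $\dim\g_L=1$, apply Lemma \ref{lem:chain}. Otherwise, take a nonscalar element of $\g_L$. Its real Jordan decomposition has three commuting parts: a nilpotent one, a semisimple one with imaginary spectrum, and one that is diagonalizable over $\R$. The map $A\mapsto D_A$ respects this decomposition, and the parts of an operator are polynomials in that operator. Hence all three parts lie in $\g_L$, and one of the following cases occurs. We put $s=\lceil n/2\rceil$ and will use
\begin{equation}
\binom{s+2d-2}{2d-1}\geq\frac{s^3}{6}\geq n^2.
\label{eq:monomials}
\end{equation}

\underline{\textbf{$\g_L$ contains a nonzero nilpotent matrix:}}\\
Let $j$ be the first index for which $Z_j$ does not span $\R^n$. Every earlier subtraction step used \eqref{eq:rule}, so there were at most $n^2$ of them. The space $I_j$ contains all multiples of degree $2d$ of a nonzero linear form. Applying Theorem \ref{thm:representer} to $f_j$ gives
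\begin{equation}
\wid(f)\leq n^2+N-\binom{n+2d-2}{2d-1}\leq N-n^2.
\end{equation}

\underline{\textbf{$\g_L$ contains a nonzero semisimple $A$ with imaginary spectrum:}}\\
The operator $D_A$ has imaginary spectrum and preserves the flag $I_0\subset U_1\subseteq I_1\subset\dots\subseteq I_L$. It acts by zero on each real line $U_j/I_{j-1}$, so its eigenvalue $0$ has multiplicity at least $L$. Diagonalize $A$ over $\mathbb C$. At least $s$ coordinates have eigenvalues with nonnegative imaginary part, and for one of them it is positive. The monomials in these coordinates that are divisible by the latter are eigenvectors of $D_A$ with nonzero eigenvalue. By \eqref{eq:monomials}, $L\leq N-n^2$.

\underline{\textbf{$\g_L$ contains a nonscalar $A$ that is diagonalizable over $\R$:}}\\
After changing coordinates and subtracting a scalar matrix, $A=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$ with $\lambda_1=0$. The $\lambda_i$ generate a nonzero free abelian subgroup of $\R$. Choose a nontrivial homomorphism $\chi$ from it to $\{\pm1\}$, and put $S=\operatorname{diag}(\chi(\lambda_i))$. Both signs occur in $S$.

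The map $g\mapsto g\circ S$ is scalar on every eigenspace of $D_A$, so it preserves every $U_j$. Hence $S$ preserves every $Z_j$. Since $g_j$ is nonnegative and not identically zero on $Z_{j-1}$, the map acts by $+1$ on $U_j/I_{j-1}$. Its eigenvalue $+1$ therefore has multiplicity at least $L$. On the other hand, take $s$ coordinates with the same sign and one coordinate with the opposite sign. The product of the latter with a monomial of degree $2d-1$ in the former has eigenvalue $-1$. Again \eqref{eq:monomials} gives $L\leq N-n^2$.
\end{proof}

\section{Lower bound}\label{sec:lower}
By Theorem \ref{thm:representer}, we need a nonnegative form with finitely many projective zeros that satisfy few relations. We start from a sum of squares, as in \eqref{eq:ddk}, and perturb it while keeping a large permutation symmetry. The symmetry allows a bounded number of equations to preserve a very large number of zeros. We first give a criterion for such zeros to satisfy few relations, then select suitable orbits, and finally carry out the perturbation.

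\subsection{Symmetric polynomials as functions of a measure}
We work in an affine chart, with polynomials of degree at most $2d$ in
\begin{equation}
z=(h,z_1,\dots,z_k)\in\R^H\times(\R^m)^k,\qquad n=H+mk+1.
\end{equation}
The symmetric group $S_k$ permutes the blocks $z_l$. Let $\P$ be the space of polynomials of degree at most $2d$ in $y\in\R^m$.

\begin{definition}[Moment variables]
Consider variables $a=(h,M)$, where $M=(M_\beta)$ is indexed by $\beta\in\N^m$ with $1\leq|\beta|\leq2d$. Give $h_j$ degree $1$ and $M_\beta$ degree $|\beta|$. Let $\A_e$ be the space of polynomials in $a$ of degree at most $e$. For $F\in\A_{2d}$ and $u=\sum_\beta u_\beta y^\beta\in\P$, put
\begin{equation}
a(z)=\Big(h,\big(\textstyle\sum_lz_l^\beta\big)_\beta\Big),\qquad \widehat F(z)=F(a(z)),\qquad M(u)=ku_0+\sum_{\beta\neq0}u_\beta M_\beta.
\end{equation}
\end{definition}

At $a=a(z)$, the functional $M$ is integration against $\sum_l\delta_{z_l}$. The definition of $M(u)$ also makes sense for real $k$, which we allow whenever the blocks themselves do not appear.

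For $m\leq H<2m$ there are $O_d(m^b)$ variables of degree $b$, so $\dim\A_{2d-1}=O_d(m^{2d-1})$. We can therefore fix $m$, depending only on $d$, such that for all these $H$
\begin{equation}
d^m\geq\dim\P,\qquad H+m+1\leq\binom{m+2d-2}{2d-1},\qquad \dim\A_{2d-1}\leq\binom{H}{2d}.
\label{eq:sizes}
\end{equation}
From now on, $m\leq H<2m$.

The derivative of $F\in\A_{2d}$ with respect to the measure is again an adjoint function, namely
\begin{equation}
P_a(y)=\sum_\beta\frac{\partial F}{\partial M_\beta}(a)\,y^\beta,\qquad\text{which satisfies}\qquad\nabla_{z_l}\widehat F(z)=\nabla P_{a(z)}(z_l).
\label{eq:potential}
\end{equation}
It has total degree at most $2d$ in $(a,y)$. In particular, its part $p$ of degree $2d$ in $y$ does not depend on $a$. Define
\begin{equation}
\begin{aligned}
E_j&=\partial F/\partial h_j\quad(1\leq j\leq H),& E_{H+i}&=M(\partial_iP_a)\quad(1\leq i\leq m),\\
R_{ij}&=M(y_j\partial_iP_a)\quad(1\leq i,j\leq m),\quad& E_0&=2dF-\textstyle\sum_{j=1}^Hh_jE_j-\sum_{i=1}^mR_{ii}.
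\end{aligned}
\label{eq:equations}
\end{equation}
All $E_j$ lie in $\A_{2d-1}$; for $E_0$ this is Euler's identity. Let $\E$ be their span, and let $W$ be the real zero set of all the polynomials in \eqref{eq:equations}. By \eqref{eq:potential},
\begin{equation}
\widehat E_j=\partial_{h_j}\widehat F,\qquad \widehat E_{H+i}=\sum_l\partial_{z_{l,i}}\widehat F,\qquad \widehat E_0=2d\widehat F-\langle z,\nabla\widehat F\rangle.
\label{eq:hatE}
\end{equation}

\begin{definition}[Regular polynomials and rich sets]
Every $G\in\A_{2d-1}$ is uniquely of the form $M(q)+G'$, where $q$ is a form of degree $2d-1$ and $G'$ involves only variables of smaller degree. We call $q$ the \emph{symbol} of $G$. For given $k$, we call $F$ \emph{regular} if the symbols of $E_0,\dots,E_{H+m}$ are linearly independent and the $m^2$ forms $y_j\partial_ip$ are linearly independent.

A finite set $Y\subset\R^m$ is \emph{rich} if the elements of $\P$ that vanish on $Y$ form a space of dimension at most $m(m+1)$.
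\end{definition}

\begin{lemma}[Properties of regular polynomials]\label{lem:regular}
For every $k$, all $F$ outside a proper algebraic subset of $\A_{2d}$ are regular. For regular $F$, the following statements hold.
\begin{enumerate}
\item Every $G\in\A_{2d-1}$ that vanishes on a nonempty relatively open subset of $W$ lies in $\E$.
\item If $Y$ is a rich set of critical points of $P_a$, then the elements of $\P$ vanishing on $Y$ are exactly those of $J_a=\spn\{\partial_iP_a,\ y_j\partial_iP_a\}$. The leading form of every nonzero element of $J_a$ lies in $\spn\{\partial_ip,\ y_j\partial_ip\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Regularity is a rank condition, so one example suffices for the first claim. Take $p=\sum_iy_i^{2d}$ and $F=M(p)+M(q_0)+\sum_jh_jM(q_j)$, with forms $q_j$ of degree $2d-1$. The symbols are $q_0,\dots,q_H,\partial_1p,\dots,\partial_mp$, and they can be made independent by \eqref{eq:sizes}.

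For (1), change the variables of degree $2d-1$ linearly so that $H+m+1$ of them are the $M(q)$, where $q$ runs through the symbols. The equations $E_j=0$ express these as polynomials in variables of smaller degree. Likewise, $R_{ij}$ equals $M(y_j\partial_ip)$ plus a polynomial in variables of smaller degree. After a linear change, the equations $R_{ij}=0$ thus determine $m^2$ variables of degree $2d$. Hence $W$ is the graph of a polynomial map of the remaining, free variables. Subtracting an element of $\E$ from $G$ leaves a polynomial in the free variables. It vanishes on an open set, so it is zero.

For (2), regularity makes the $m(m+1)$ forms $\partial_ip$ and $y_j\partial_ip$ independent. They are the leading forms of the generators of $J_a$. This gives the last claim and $\dim J_a=m(m+1)$. Since $J_a$ vanishes on the rich set $Y$, nothing else does.
\end{proof}

The next theorem reduces all relations among the zeros to conditions in spaces that do not depend on $k$.

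\begin{theorem}[Relations on symmetric zero sets]\label{thm:criterion}
Let $F$ be regular, and let $Z\subset\R^{n-1}$ be a nonempty $S_k$-invariant set on which $\widehat F$ and $\nabla\widehat F$ vanish. Assume that
\begin{enumerate}
\item for each $z\in Z$, the points that occur at least $2d$ times among $z_1,\dots,z_k$ form a rich set, and
\item every $G\in\A_{2d-1}$ that vanishes on $a(Z)$ lies in $\E$.
\end{enumerate}
Then the space $I$ of polynomials of degree at most $2d$ that vanish on $Z$ satisfies $\dim I\leq n^2+\dim\A_{2d}$.
\end{theorem}
\begin{proof}
Let $J\subseteq I$ be spanned by the products of an affine function with $\widehat E_0$ or with a partial derivative of $\widehat F$. This space is $S_k$-invariant and has dimension at most $n^2$. We show that $I\subseteq J+\widehat{\A}_{2d}$.

Put $r=2d$, and let $S_{k-r}$ permute the last $k-r$ blocks. Every monomial of degree at most $2d$ involves at most $r$ blocks. Hence the polynomials of degree at most $2d$ are generated, as an $S_k$-module, by $S_{k-r}$-invariant elements. Applying an equivariant projection onto $I$ shows that the same holds for $I$. It therefore suffices to treat an $S_{k-r}$-invariant $G\in I$.

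Power sums generate the polynomials that are invariant under permutations of blocks \cite{weyl}. So $G$ can be written as a polynomial of total degree at most $2d$ in $(a,z_1,\dots,z_r)$. Complete the forms $\partial_ip$ and $y_j\partial_ip$ to a basis of $\P$ by a set $Q$ of monomials, and expand $G$ in this basis in each of $z_1,\dots,z_r$. A term containing a factor $\partial_ip(z_l)$ has a cofactor of degree at most one, which is an affine function of $z$. By \eqref{eq:potential}, this cofactor times $\partial_iP_a(z_l)$ lies in $J$. Subtracting it replaces the term by terms of smaller degree in $(z_1,\dots,z_r)$, and the total degree stays at most $2d$. Repeating this, we may assume modulo $J$ that
\begin{equation}
G=\sum_{q\in Q^r}G_q(a)\,q_1(z_1)\cdots q_r(z_r),\qquad G_q\in\A_{2d-\deg q},\quad \deg q=\sum_l\deg q_l.
\label{eq:normalform}
\end{equation}

Fix $z\in Z$, and let $Y$ be its rich set. It consists of critical points of $P_{a(z)}$, so the elements of $Q$ are independent on $Y$ by Lemma \ref{lem:regular}(2). The products in \eqref{eq:normalform} are then independent on $Y^r$. Permuting the blocks leaves $a(z)$ unchanged and can place any element of $Y^r$ in the first $r$ positions. Hence $G_q(a(z))=0$ for all $q$.

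By assumption (2), $G_q\in\E$ whenever $\deg q\geq1$. Nonzero elements of $\E$ have nonzero symbols, so $G_q=0$ for $\deg q\geq2$. The terms with $\deg q=1$ lie in $J$ by \eqref{eq:hatE}. The remaining term lies in $\widehat{\A}_{2d}$.
\end{proof}

\subsection{Selecting orbits of zeros}
We next construct the sum of squares and select some of its orbits of zeros. An orbit is described by the value of $h$ and by the multiplicities of the blocks. To distinguish multiplicities by moments, we need a grid without rational relations. Put $\zeta(t)=t(t-1)\cdots(t-d+1)$.

\begin{lemma}[An irrational grid]\label{lem:grid}
There is a nonnegative $P_0\in\P$ of degree $2d$, with positive definite leading form, whose zero set $\Sigma$ consists of $d^m$ points with positive definite Hessians. Moreover, $0\in\Sigma$, and the last coordinates of the points of $\Sigma'=\Sigma\setminus\{0\}$ are linearly independent over $\Q$.
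\end{lemma}
\begin{proof}
Let $\gamma=(\gamma_1,\dots,\gamma_m)$ range over a small ball of real polynomial systems of degree $d$ around $(\zeta(y_1),\dots,\zeta(y_m))$. The leading forms have no common nonzero complex zero. By the implicit function theorem and B\'ezout's theorem, the zeros of $\gamma$ are $d^m$ simple real points $y_s(\gamma)$, analytic in $\gamma$ and indexed by $s\in\{0,\dots,d-1\}^m$.

Let $(c_s)$ be rational numbers with $c_\sigma\neq0$ for some $\sigma$. With the convention $y_0=1$, consider the systems
\begin{equation}
\gamma_i(y)=\frac{\zeta(y_i)}{y_i-\sigma_i}\,(y_i-\sigma_i-t_iy_{i-1})
\end{equation}
for small $t_i$. The zero with index $s$ has coordinates $y_i=s_i$ if $s_i\neq\sigma_i$, and $y_i=\sigma_i+t_iy_{i-1}$ otherwise. Its last coordinate contains the monomial $t_1\cdots t_m$ exactly when $s=\sigma$. Hence the analytic function $\sum_sc_s\,(y_s(\gamma))_m$ is not identically zero.

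There are countably many choices of $(c_s)$, so the last coordinates are independent over $\Q$ for almost every $\gamma$. Fix such a $\gamma$, translate one zero to the origin, and take $P_0=\sum_i\gamma_i^2$.
\end{proof}

Define
\begin{equation}
F_0=\sum_{j=1}^H\zeta(h_j)^2+M(P_0),\qquad\Gamma=\{0,\dots,d-1\}^H.
\end{equation}
The zero set of $\widehat F_0$ is $\Gamma\times\Sigma^k$. If a zero has $h=\tau$ and contains each $s\in\Sigma'$ exactly $\nu_s$ times, then its moment variables are
\begin{equation}
a_0(\tau,\nu)=\Big(\tau,\big(\textstyle\sum_{s\in\Sigma'}\nu_ss^\beta\big)_\beta\Big).
\end{equation}
Neither $F_0$ nor $a_0$ depends on $k$.

Let $V\subseteq\R^\Gamma$ be the space of restrictions to $\Gamma$ of polynomials of degree at most $2d$. We call $\T\subseteq\Gamma$ a \emph{basis} if restriction from $V$ to $\R^\T$ is bijective. Multilinear monomials are independent on $\Gamma$, so \eqref{eq:sizes} gives
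\begin{equation}
|\T|\geq\binom{H}{2d}\geq\dim\A_{2d-1}.
\label{eq:enough}
\end{equation}
We now show that one orbit can be selected above each point of a basis, with multiplicities that avoid any given algebraic condition.

\begin{theorem}[Orbits with generic multiplicities]\label{thm:selection}
Let $\Pi$ be a nonzero polynomial on $\R^{\Gamma\times\Sigma'}$. There exist an integer array $\bnu=(\nu^\tau_s)$ with entries at least $2d$ and $\Pi(\bnu)\neq0$, a basis $\T$, and $\Phi^*\in\A_{2d}$ such that
\begin{equation}
\Phi^*(a_0(\tau,\nu))\geq0\qquad\text{for all }(\tau,\nu)\in\Gamma\times\N^{\Sigma'},
\end{equation}
with equality exactly when $\tau\in\T$ and $\nu=\nu^\tau$.
\end{theorem}
\begin{proof}
Fix $s^*\in\Sigma'$, and put $\Sigma''=\Sigma'\setminus\{s^*\}$. For a transcendental $\vartheta>1$, define
\begin{equation}
\psi(y)=y_m/s^*_m,\qquad \chi(y)=|y|^2|y-s^*|^2,\qquad \omega(h)=\vartheta+\sum_jd^jh_j.
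\end{equation}
The numbers $\omega(\tau)-\vartheta$ with $\tau\in\Gamma$ are distinct integers. By uniqueness of partial fractions, the numbers $1/\omega(\tau)$ are independent over $\Q$.

Choose integers $\nu^\tau_s\geq2d$ for $s\in\Sigma''$ such that $\Pi$ remains a nonzero polynomial in the variables $r_\tau=\nu^\tau_{s^*}$. Put $b_\tau=\sum_{s\in\Sigma''}\nu_s^\tau\psi(s)$ and $\kappa_\tau=\sum_{s\in\Sigma''}\nu_s^\tau\chi(s)$. For $\Lambda,t>0$ to be chosen, let
\begin{equation}
\Psi=\Lambda\big(\omega(h)M(\psi)-t\big)^2+M(\chi)\in\A_4,\qquad \xi_\tau=r_\tau+b_\tau-\frac{t}{\omega(\tau)}.
\end{equation}
Then $\Psi(a_0(\tau,\nu^\tau))=\eta_\tau$, where $\eta_\tau=\Lambda\omega(\tau)^2\xi_\tau^2+\kappa_\tau$.

\underline{\textbf{A unique minimizer above each $\tau$:}}\\
Since $\chi>0$ on $\Sigma''$, the inequality $\sum_s\nu_s\chi(s)\leq\kappa_\tau+1$ leaves finitely many choices for the entries of $\nu$ on $\Sigma''$. The values of $\psi$ on $\Sigma'$ are independent over $\Q$, and $\psi(s^*)=1$. Hence there is $\delta>0$, independent of the integers $r_\tau$, such that every $\nu\neq\nu^\tau$ satisfying this inequality has
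\begin{equation}
\Big|\sum_{s\in\Sigma'}(\nu_s-\nu_s^\tau)\psi(s)\Big|\geq2\delta.
\end{equation}
Fix $\Lambda$ with $\Lambda\delta^2>\max_\tau\kappa_\tau+1$. Let $O$ be the open box of all $\xi\in\R^\Gamma$ with $|\xi_\tau|<\delta$ and $\Lambda\omega(\tau)^2\xi_\tau^2<1$. If $\xi\in O$, then
\begin{equation}
\Psi(a_0(\tau,\nu))>\kappa_\tau+1>\eta_\tau\qquad\text{for all }\nu\neq\nu^\tau.
\label{eq:unique}
\end{equation}

\underline{\textbf{Choice of the remaining multiplicities:}}\\
Substitute $r_\tau=t/\omega(\tau)-b_\tau+\xi_\tau$ into $\Pi$. The result is a nonzero polynomial in $(t,\xi)$, whose leading coefficient in $t$ is a nonzero polynomial in $\xi$. Next, for each subset of $\Gamma$ whose evaluation functionals on $V$ are dependent, fix a nonzero relation $(c_\tau)$ supported on it. Then $\sum_\tau c_\tau\eta_\tau$ is also a nonzero polynomial in $\xi$. Choose $\xi^*\in O$ at which none of these finitely many polynomials vanishes.

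By Kronecker's theorem, a ray whose direction has rationally independent entries is dense modulo the integer lattice. So there are integer vectors $(r_\tau)$ and values $t\to\infty$ with $\xi\to\xi^*$. Far enough along this sequence, we have $\xi\in O$, $\Pi(\bnu)\neq0$, all $r_\tau\geq2d$, and all sums $\sum_\tau c_\tau\eta_\tau$ nonzero.

\underline{\textbf{Choice of the basis:}}\\
The polyhedron $\{\theta\in V\mid\theta(\tau)\leq\eta_\tau\text{ for all }\tau\}$ is nonempty and contains no line. Let $\theta$ be a vertex, and let $\T=\{\tau\mid\theta(\tau)=\eta_\tau\}$. The evaluations at $\T$ span the dual of $V$. They are also independent, since otherwise one of the sums $\sum_\tau c_\tau\eta_\tau$ would vanish. Thus $\T$ is a basis. Represent $\theta$ by a polynomial of degree at most $2d$. By \eqref{eq:unique}, $\Phi^*=\Psi-\theta(h)$ has the required properties.
\end{proof}

\subsection{Perturbing the zeros}
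We now perturb $F_0$ while keeping the selected critical values equal to zero. At first we allow real multiplicities. This lets us move the orbits independently, and Theorem \ref{thm:selection} will then return us to integers.

Fix a basis $\T$ and polynomials $\lambda_\tau(h)$ of degree at most $2d$ with $\lambda_\tau(\tau')=\delta_{\tau\tau'}$ on $\T$. Our parameters are $\Phi\in\A_{2d}$, $k\in\R$, and $\bnu\in\R^{\Gamma\times\Sigma'}$, and we put $\nu_0^\tau=k-\sum_{s\in\Sigma'}\nu_s^\tau$. The unknowns are $h^\tau\in\R^H$, $y_s^\tau\in\R^m$, and $\alpha_\tau\in\R$, for $\tau\in\T$ and $s\in\Sigma$. With
\begin{equation}
F=F_0+\Phi-\sum_{\tau\in\T}\alpha_\tau\lambda_\tau,\qquad a^\tau=\Big(h^\tau,\big(\textstyle\sum_{s\in\Sigma}\nu_s^\tau(y_s^\tau)^\beta\big)_\beta\Big),
\end{equation}
consider the polynomial system
\begin{equation}
\nabla_hF(a^\tau)=0,\qquad \nabla P_{a^\tau}(y_s^\tau)=0,\qquad F(a^\tau)=0\qquad(\tau\in\T,\ s\in\Sigma).
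\label{eq:system}
\end{equation}
Every solution satisfies $a^\tau\in W$.

For $\Phi=0$, one solution is $h^\tau=\tau$, $y_s^\tau=s$, $\alpha=0$. Its Jacobian in the unknowns does not depend on $(k,\bnu)$. It is block triangular, with diagonal blocks given by the Hessians of $\sum_j\zeta(h_j)^2$, the Hessians of $P_0$, and minus the identity. The implicit function theorem therefore gives an analytic solution on a connected open set
\begin{equation}
\mathcal O=\{(\Phi,k,\bnu)\mid\|\Phi\|<\varrho(k,\bnu)\},
\end{equation}
where $\varrho$ is continuous and positive. We take $\varrho$ so small that the Jacobian and the Hessians of $P_{a^\tau}$ at $y_s^\tau$ stay invertible.

The Taylor coefficients of this solution in $\Phi$ are computed recursively by inverting the constant Jacobian. Hence they are polynomials in $(k,\bnu)$. To first order,
\begin{equation}
\alpha_\tau=\Phi(a_0(\tau,\nu^\tau))+O(\|\Phi\|^2).
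\label{eq:alpha}
\end{equation}

\begin{theorem}[Generic perturbations]\label{thm:generic}
There is a nonzero polynomial $\Pi_\T$ on $\R^{\Gamma\times\Sigma'}$ with the following property. If $\Pi_\T(\bnu)\neq0$, then for all but finitely many $k$, and for a dense set of $\Phi$ in the ball $\|\Phi\|<\varrho(k,\bnu)$, the solution satisfies:
\begin{enumerate}
\item[(a)] $F$ is regular,
\item[(b)] $\{y_s^\tau\mid s\in\Sigma\}$ is rich for each $\tau\in\T$, and
\item[(c)] the elements of $\A_{2d-1}$ vanishing at all $a^\tau$ form a space of dimension at most $H+m+1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Each condition consists of lower bounds on ranks of matrices. Taking sums of squares of minors, each is equivalent to the nonvanishing of a polynomial in the parameters and unknowns. Let $\Delta$ be the product of these polynomials, evaluated at the solution. We first show that the analytic function $\Delta$ is not identically zero on $\mathcal O$.

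\underline{\textbf{Conditions (a) and (b):}}\\
The corrections $\alpha_\tau\lambda_\tau$ involve only $h$, so they affect neither $P_a$ nor the symbols. Thus (a) holds somewhere in $\mathcal O$ by Lemma \ref{lem:regular}. For $\Phi=M(u)$ with $u(0)=0$, we have $P_a=P_0+u$, and the $y_s^\tau$ are the critical points of this polynomial near $\Sigma$. By \eqref{eq:sizes} and Theorem \ref{thm:uniform}, (b) holds for some arbitrarily small $u$. Since $\mathcal O$ is connected, analyticity gives a point where both conditions hold. Fix it, together with its $F$ and $k$.

\underline{\textbf{Each $a^\tau$ moves freely in $W$:}}\\
Let $a=(h,M)\in W$ be close to $a^\tau$. Then $P_a$ has critical points $y_s(a)$ close to $y_s^\tau$, and they still form a rich set. By Lemma \ref{lem:regular}(2), evaluation of $\P$ at these points has kernel $J_a$, and in particular has constant rank. The equations $E_{H+i}=R_{ij}=0$ say that the functional $M$ annihilates $J_a$. Hence there are real numbers $\nu_s$ with
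\begin{equation}
M(u)=\sum_{s\in\Sigma}\nu_s\,u(y_s(a)),\qquad u\in\P.
\end{equation}
Since the rank is constant, we can choose them so that $\nu_s\to\nu_s^\tau$ as $a\to a^\tau$. Taking $u=1$ gives $\sum_s\nu_s=k$. The other equations of $W$ give $\nabla_hF(a)=0$ and $F(a)=0$.

Thus replacing $(h^\tau,y^\tau,\nu^\tau)$ by $(h,y(a),\nu)$ gives another solution of \eqref{eq:system}, with the same $\Phi$, $k$, and $\alpha$. This can be done for all $\tau$ independently. By local uniqueness, the result is the analytic solution at a nearby point of $\mathcal O$.

\underline{\textbf{Condition (c):}}\\
Move the points $a^\tau$ one at a time. Suppose some $G\in\A_{2d-1}\setminus\E$ vanishes at all points chosen so far. By Lemma \ref{lem:regular}(1), we can choose the next point so that $G$ does not vanish there, which lowers the dimension of the vanishing space. By \eqref{eq:enough}, there are enough points to reduce this space to $\E$. Now (a), (b), and (c) all hold, so $\Delta\not\equiv0$.

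Consequently, some Taylor coefficient of $\Delta$ in $\Phi$ is a nonzero polynomial in $(k,\bnu)$. Expand it in powers of $k$, and let $\Pi_\T(\bnu)$ be a nonzero coefficient. If $\Pi_\T(\bnu)\neq0$, then for all but finitely many $k$ the analytic function $\Delta(\cdot,k,\bnu)$ is not identically zero on its ball. It is then nonzero on a dense subset.
\end{proof}

We can now combine the three theorems of this section.

\begin{theorem}[Lower bound]\label{thm:lower}
For every $d\geq2$ there is a constant $c_d$ with the following property. For all sufficiently large $n$, some nonnegative $g\in\B^\di$ has a zero set $Z$ that is a finite union of lines and satisfies $\dim I(Z)\leq n^2+c_d$. Consequently, after enlarging $c_d$,
\begin{equation}
C_{n,2d}\geq N-n^2-c_d\qquad\text{for all }n.
\end{equation}
\end{theorem}
\begin{proof}
Fix $H$. Apply Theorem \ref{thm:selection} to the product of the polynomials $\Pi_\T$ over all bases. This gives $\bnu$, $\T$, and $\Phi^*$, all independent of $k$. Let $k$ be any integer so large that all $\nu_0^\tau\geq2d$ and the conclusion of Theorem \ref{thm:generic} holds. Call a zero of $\widehat F_0$ \emph{selected} if it has $h=\tau\in\T$ and multiplicities $\nu^\tau$.

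The polynomial $\widehat F_0$ has a positive definite leading form and finitely many zeros, all with positive definite Hessians. Hence there are disjoint balls around these zeros such that every sufficiently close $\widehat F$ has a positive definite leading form, is positive outside the balls, and is strictly convex in each of them. Its minimum in the ball around $z^0$ equals
\begin{equation}
\widehat F(z^0)+O(\|F-F_0\|^2).
\label{eq:minimum}
\end{equation}

Take $\Phi=\varepsilon\Phi'$, with $\varepsilon>0$ small and $\Phi'$ close to $\Phi^*$. These choices form an open set, so we may also require (a), (b), and (c). By \eqref{eq:alpha},
\begin{equation}
F=F_0+\varepsilon\Big(\Phi'-\sum_{\tau\in\T}\Phi'(a_0(\tau,\nu^\tau))\lambda_\tau\Big)+O(\varepsilon^2).
\end{equation}
The bracket is close to $\Phi^*$, which is positive at all unselected zeros. By \eqref{eq:minimum}, $\widehat F$ is positive in their balls. The ball around a selected zero contains the point obtained by replacing $\tau$ with $h^\tau$ and each block $s$ with $y_s^\tau$. By \eqref{eq:system} and \eqref{eq:potential}, this is a critical point with value zero. Strict convexity makes it the unique minimum in the ball. Thus $\widehat F$ is nonnegative, and its zeros are exactly these finitely many points.

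Conditions (a) and (b) give regularity and assumption (1) of Theorem \ref{thm:criterion}. The space in (c) contains $\E$, which has dimension $H+m+1$, so assumption (2) holds as well. The homogenization $g$ of $\widehat F$ has no zeros at infinity, and its zero set satisfies $\dim I(Z)\leq n^2+\dim\A_{2d}$.

Every large $n$ equals $H+mk+1$ with $m\leq H<2m$ and $k$ large. Let $c_d$ be the largest value of $\dim\A_{2d}$ for these $H$. Theorem \ref{thm:representer}(3) gives the bound for large $n$, and enlarging $c_d$ covers the remaining values.
\end{proof}

\section{Cubature, isometric embeddings, and neural networks}\label{sec:applications}
This section translates the bounds into the settings mentioned in the introduction.

\subsection{Positive cubature}
Tchakaloff's theorem gives a positive cubature formula of degree $2d$ with at most $N$ nodes for every finite positive measure on a compact subset of $\R^{n-1}$. On no domain can one always save much more than $n^2$ nodes.

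\begin{corollary}[Lower bound for cubature]
Let $n$ be sufficiently large in terms of $d$, and let $K\subset\R^{n-1}$ be compact with nonempty interior. There is a strictly positive continuous density on $K$ for which every cubature formula with positive weights that is exact in degree at most $2d$ has at least $N-n^2-c_d$ nodes. This holds even if nodes outside $K$ are allowed.
\end{corollary}
\begin{proof}
After an affine change of variables, the zeros of $\widehat F$ from Theorem \ref{thm:lower} lie in the interior of $K$. Some positive measure $\mu$ on them gives a form $\int\phi(\cdot,(1,z))\,d\mu(z)$ of width at least $N-n^2-c_d$. The forms of width at most $r$ make up a closed set, since $\sum_i|w_i|^{2d}$ is a linear function of the form. Hence the same lower bound holds for every measure on $K$ whose moments are close to those of $\mu$. This includes measures with strictly positive continuous densities. A cubature formula with $r$ nodes decomposes the corresponding form into $r$ terms.
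\end{proof}

\subsection{Isometric embeddings}
For embeddings, both bounds apply.

\begin{corollary}[Subspaces of $L_{2d}$]
For $n\geq48$, the least $r$ such that every $n$-dimensional subspace of a real $L_{2d}$ space embeds linearly and isometrically into $\ell_{2d}^r$ satisfies
\begin{equation}
N-n^2-c_d\leq r\leq N-n^2+1.
\end{equation}
\end{corollary}
\begin{proof}
For a basis $u_1,\dots,u_n$ of such a subspace, $f(x)=\|\sum_ix_iu_i\|^{2d}$ lies in $\C(\R^n)$. Isometric embeddings into $\ell_{2d}^r$ correspond to decompositions \eqref{eq:intro}. Conversely, every positive definite $f\in\C(\R^n)$ arises in this way. The largest width is attained by such a form, since by the closedness used above we may add a small multiple of $\sum_ix_i^{2d}$. Hence $r=C_{n,2d}$.
\end{proof}

\subsection{Networks with power activation}
The elements of $\B$ are shallow networks with activation $t^{2d}$. Their values at $N$ suitable inputs determine them, so counting measurements allows $N$ neurons.

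\begin{corollary}[Minimum-norm networks]
Let $n\geq48$. Every $f\in\C(\R^n)$ has a representing measure of minimal total variation with at most $N-n^2+1$ atoms. For some such $f$, every representing measure of minimal total variation has at least $N-n^2-c_d$ points in its support.
\end{corollary}
\begin{proof}
All signed measures representing $f$ have the same total mass $\pair{|w|^{2d}}{f}$. Since one of them is positive, those of minimal total variation are exactly the positive ones. Apply Theorems \ref{thm:upper} and \ref{thm:lower}.
\end{proof}

\section{Conclusion}
Counting measurements overestimates the number of atoms in the homogeneous truncated moment problem. For every fixed even degree $2d\geq4$, we showed that the excess in the worst case is $n^2+O_d(1)$.

Both bounds rest on adjoint functions. In the upper bound, their gradients turn linear changes of the weights into relations among the measurements. In the lower bound, an adjoint function describes the blocks of a symmetric zero, and its critical points are in sufficiently general position to exclude all but a bounded number of other relations.

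\section{Future work}
The constant term remains open. Our construction loses only relations that are invariant under $S_k$, and we made no attempt to optimize their number. Removing them would require a nonnegative form whose zeros satisfy only the relations $D_Ag$. It would also be useful to have an explicit bound on the dimension from which the construction works.

Our upper bound concerns the homogeneous problem, which in affine terms allows nodes at infinity. If the nodes must lie in a cube, a simplex, or a ball, fewer linear symmetries are available. It is natural to ask whether the saving is then, up to a constant, the dimension of the symmetry group of the domain. Odd degrees, and growing degree in a fixed number of variables, are not covered by our results.

\appendix
\section{Notation}\label{sec:notation}
\begin{center}
\begin{tabular}{|c|p{11cm}|}
\hline
\textbf{Notation}&\textbf{Meaning}\\ \hline\hline
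$N$, $C_{n,2d}$&Dimension of the space of forms, and largest width.\\ \hline
$\B$, $\B^\di$&The adjoint pair of the kernel $\phi(x,w)=\langle x,w\rangle^{2d}$.\\ \hline
$\C(Z)$, $I(Z)$&Sums of powers with weights in $Z$, and forms vanishing on $Z$.\\ \hline
$\g_j$&Infinitesimal symmetries remaining after $j$ steps of the chain.\\ \hline
$m$, $k$, $H$&Block size, number of blocks, and number of remaining affine variables.\\ \hline
$\P$, $\A_e$&Polynomials in one block, and in the moment variables $a=(h,M)$.\\ \hline
$P_a$&Derivative of $F$ with respect to the measure of the blocks.\\ \hline
$\E$, $W$&Span of the $E_j$, and zero set of the polynomials \eqref{eq:equations}.\\ \hline
$\Gamma$, $\Sigma$&The grids for $h$ and for one block.\\ \hline
$\T$, $\bnu$&Selected values of $h$, and their multiplicities of blocks.\\ \hline
\end{tabular}
\end{center}

\section{Additional proofs and theorems}\label{sec:additional}
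The following result is a uniform position statement for critical points. Its proof follows the method of Harris \cite{harris}.

\begin{theorem}[Critical points are generically rich]\label{thm:uniform}
Let $m\geq2$, and let $\Sigma$ be a set of at least $\dim\P$ nondegenerate real critical points of $P_0\in\P$. There are $P\in\P$ arbitrarily close to $P_0$ whose critical points near $\Sigma$ form a rich set.
\end{theorem}
\begin{proof}
Let $U$ be the set of complex polynomials of degree $2d$ whose critical points are all nondegenerate and whose leading form has no nonzero critical point. It is nonempty and Zariski open. By B\'ezout's theorem, each $P\in U$ has $(2d-1)^m$ complex critical points, and these form a covering of $U$. Put $\rho=\dim\P-m(m+1)$.

\underline{\textbf{All critical points together impose $\rho$ conditions:}}\\
For $P\in U$, the ideal generated by the $\partial_iP$ is radical. Their leading forms have no common nonzero zero and therefore form a regular sequence. By Macaulay's theorem \cite{macaulay}, an element of degree at most $e$ of such an ideal equals $\sum_i\ell_i\partial_iP$ with $\deg\ell_i\leq e-(2d-1)$. For $e=2d$, these elements form a space of dimension at most $m(m+1)$. So some $\rho$ critical points impose independent conditions on polynomials of degree at most $2d$.

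\underline{\textbf{The monodromy group is doubly transitive:}}\\
Polynomials of degree at most three can have arbitrary gradients at two distinct points. Hence the triples $(P,y,y')$ with $y\neq y'$ and $\nabla P(y)=\nabla P(y')=0$ form a vector bundle over the irreducible variety of pairs of distinct points. The part over $U$ is Zariski open in this bundle, and thus connected.

\underline{\textbf{The monodromy group contains a transposition:}}\\
Write $y=(y_1,\widetilde y)$. Let $q$ be a polynomial with $q'(t)=t^2(t^{2d-3}-1)$, and let $R(\widetilde y)=\sum_{i\geq2}(y_i^{2d}-y_i)$. Let $\ell$ be a linear form with distinct values at the critical points of $R$. Consider
\begin{equation}
P^*=q(y_1)+R(\widetilde y)+\varepsilon y_1\ell(\widetilde y)+by_1.
\end{equation}
For $\varepsilon=b=0$, all critical points are simple, except for the double points $(0,v)$ with $\nabla R(v)=0$. Near such a point, solving $\nabla_{\widetilde y}P^*=0$ gives $\widetilde y=v+O(\varepsilon)$. The remaining equation is
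\begin{equation}
q'(y_1)+\varepsilon\ell(v)+O(\varepsilon^2)+b=0.
\end{equation}
It has a double root near zero for exactly one small value $b=-\varepsilon\ell(v)+O(\varepsilon^2)$. For small $\varepsilon\neq0$, these values are distinct for distinct $v$. We can thus choose $P^*$ with exactly one double critical point and all others simple.

The variety of pairs $(P,y)$ with $\nabla P(y)=0$ is a vector bundle over $\mathbb C^m$, so it is smooth. A small connected neighborhood of the double point therefore stays connected after removing the proper analytic subset that lies over the complement of $U$. Join two points of one fiber by a path in this neighborhood. Its projection is a loop near $P^*$ that exchanges these two critical points and fixes all others.

\underline{\textbf{Passing to the given real points:}}\\
A doubly transitive group containing a transposition is the full symmetric group. Hence the covering of $U$ by ordered $\rho$-tuples of distinct critical points is connected. By the first step, some $\rho\times\rho$ minor of the evaluation matrix is a nonzero holomorphic function on this covering.

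Choose a ball of real polynomials inside $U$, as close to $P_0$ as desired. Following $\rho$ of the points of $\Sigma$ gives a holomorphic section of the covering near this ball. If the minor vanished on the real ball, it would vanish on a complex open set, and hence identically. So these points impose $\rho$ independent conditions for some $P$ in the ball.
\end{proof}

\end{document}
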